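\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qp}{\overline{\mathbb Q}_p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eop}{\hfill$\Box$}
\begin{document}
\title{A short proof of the Jost--Zuo theorem on representations and their restrictions to a fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f:X\to Y$ be a fibration, that is, a surjective morphism with connected fibres between smooth complex projective varieties. By a theorem of Griffiths [G], a cohomology class of $X$ which has pure Hodge type on one smooth fibre has that type on all of them. Jost and Zuo [JZ] found a nonabelian counterpart, in which the class is replaced by a Zariski dense representation $\rho$ of $\pi_1(X)$ into an almost simple group. Unless $\rho$ is essentially pulled back from the base, it comes from an integral variation of Hodge structure as soon as it does so on each component of a single fibre $Z$ (Theorem 1). Nothing is assumed about loops which run through several components.

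The proof in [JZ] rests on a rigidity theorem (Theorem 2b). To obtain it, the moduli space of representations is stratified and $\rho$ is specialized to number fields. A hypothetical deformation then yields unbounded $p$-adic representations. These are analysed by means of holomorphic forms on a ramified covering and of fixed points on the boundary of a building. Integrality is derived last.

Here we prove integrality first, and Theorem 1 then needs none of those steps. There are three observations. First, a semisimple $p$-adic representation of $\pi_1(X)$ which is bounded on the components of $Z$ is bounded on $Z$, and hence on the normal subgroup $N\subset\pi_1(X)$ coming from a general fibre. Second, a matrix of determinant one which normalizes a bounded irreducible group has units as eigenvalues. Together, these show that integrality passes from the components of $Z$ to $X$. Third, this applies not only to $\rho$ but to its neighbours $\rho_t$ under the circle action of Hitchin and Simpson. The traces of $\rho_t$ are therefore algebraic integers which depend continuously on $t$. So they are constant, and $\rho$ underlies a variation of Hodge structure. The rigidity and finiteness statements of [JZ] follow from the first two observations as well.

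We use the same analytic foundations as [JZ], namely the theorems of Corlette--Simpson and of Gromov--Schoen stated below. No result of [JZ] is used.

{\bf Remark} The first observation is the argument of Lasell and Ramachandran [LR], which [JZ] applies only when $\pi_1(Z)$ surjects onto $\pi_1(X)$. The second belongs to Clifford theory. A close statement is [EK, Theorem 4.1], where Esnault and Kerz, following also Landesman and Litt [LL], prove a fixed part theorem for smooth, possibly noncompact, fibres. Katzarkov and Pantev [KP] obtained a related theorem through the nonabelian Gauss--Manin connection. Playing $p$-adic boundedness against the $\C^*$-action is familiar from [JZ] and from work on the Shafarevich conjecture [E]. The contribution of this note is the short route through these ideas, which covers singular fibres and proves Theorem 1 without moduli spaces.

\section{Results and proofs}

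Throughout, $G\subset SL_n$ is a connected almost simple complex algebraic group, and $Z\subset X$ is a connected closed subvariety. We write $Z_1,\dots,Z_m$ for the irreducible components of $Z$, a singular component being replaced by a desingularization. Variations of Hodge structure (VHS) are polarized.

{\bf Theorem 1} {\sl Let $Z$ be a fibre of a fibration $f:X\to Y$, and let $\rho:\pi_1(X)\to G$ be a Zariski dense representation which does not factor through $f$. If every $\rho|_{Z_i}$ comes from a $\Z$-VHS, then so does $\rho$.}

A representation {\sl comes from a $\Z$-VHS} if it is a direct summand of $W_\C$ for some $\Z$-VHS $W$. It is {\sl integral} if it is conjugate to a representation into $GL_d({\cal O}_K)$ for a number field $K$. Its {\sl Galois conjugates} are obtained by applying automorphisms of $\C$ to the matrix entries.

That $\rho$ {\sl factors through} $f$ means that $e^*\rho=f'^*\tau$ for some $\tau:\pi_1(Y')\to G$. Here $e:X'\to X$ is a blowing up of a finite \'etale covering, and $f':X'\to Y'$ is the induced morphism to a birational model of the base of the Stein factorization of $fe$.

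{\bf Remark 1} In [JZ] the fibre is reduced with smooth components; we do not need this. Also, [JZ] mentions the blowing up of the covering but not the accompanying modification of the base. If $Y$ is a curve, there is no difference. In general the modification has to be allowed, since the theorem is false otherwise (Remark 3).

We now state the two analytic results.

{\bf Theorem A} (Corlette [C]; Simpson [S, \S1, Lemma 4.1, Corollary 4.2]) {\sl Let $\sigma$ be a semisimple complex representation of the fundamental group of a smooth projective variety. Its flat bundle has a pluriharmonic metric, and its pull-backs to smooth projective varieties are semisimple. Write the flat connection as $\nabla+\theta+\theta^*$, with $\nabla$ unitary and $\theta$ of type $(1,0)$. For $|t|=1$ the connection
$$\nabla+t\theta+\bar t\theta^*$$
is flat, with semisimple monodromy $\sigma_t$. This defines an action of $U(1)$ on isomorphism classes, compatible with pull-backs, direct sums and determinants. A representation underlies a complex VHS if and only if it is semisimple and fixed by $U(1)$. It suffices that it be fixed by one $t$ of infinite order.}

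As the monodromy of a continuous family of connections, $\sigma_t$ is continuous in $t$. Note also that a summand of a representation underlying a complex VHS again underlies one. Indeed, $U(1)$ permutes the classes of the irreducible summands, and a divisible group acts trivially on a finite set.

{\bf Theorem B} (Gromov--Schoen [GS]; in this form see [DM, Theorem A]) {\sl Let $H$ be a connected reductive group over a finite extension $K$ of $\Q_p$, and let ${\cal B}$ be its enlarged Bruhat--Tits building. Every Zariski dense representation $\pi_1(X)\to H(K)$ admits a continuous equivariant map $u:\tilde X\to{\cal B}$ which is pluriharmonic, that is, harmonic on every holomorphic disc.}

We need only two basic properties. A subgroup of $H(K)$ is bounded if and only if it fixes a point of ${\cal B}$. For $q\in{\cal B}$, on every holomorphic disc one has the weak inequality [GS, \S2]
\begin{equation}\label{sub}
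\Delta\dist^2(u,q)\ \geq\ 2|du|^2 .
\end{equation}

For the second theorem of [JZ], let $M_B(X,G)={\rm Hom}(\pi_1(X),G)/\!/G$, and let
$$r:M_B(X,G)\to\prod_{i=1}^m M_B(Z_i,G)$$
be the restriction map.

{\bf Theorem 2} {\sl {\bf a)} If $\pi_1(Z)\to\pi_1(X)$ is surjective, then $r$ has finite fibres.}

{\sl {\bf b)} Let $Z$ be a fibre of $f$, and let $\rho$ be Zariski dense and not factor through $f$. Then $\rho$ is isolated in its fibre under $r$.}

{\sl {\bf c)} In the situation of b), if every $\rho|_{Z_i}$ is integral, then so is $\rho$.}

Both theorems come from one proposition. Fix a normal subgroup $N$ of $\pi_1(X)$ which is contained in the image of $\pi_1(Z)$. Adapting a term from [EK], call a representation $\sigma$ of $\pi_1(X)$ of rank $d$ over $\C$ or $\Qp$ {\sl admissible} if $\det\sigma=1$ and $\sigma|_N$ is irreducible. By Burnside's theorem, the latter means that $\sigma(N)$ contains a basis $\sigma(\nu_1),\dots,\sigma(\nu_{d^2})$ of the matrix algebra. This is the open condition
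\begin{equation}\label{gram}
\det\big(\tr\sigma(\nu_j\nu_k)\big)_{j,k}\neq0 .
\end{equation}

{\bf Proposition} {\sl {\bf a)} A semisimple representation $\sigma:\pi_1(X)\to GL_d(\Qp)$ which is bounded on every $\pi_1(Z_i)$ is bounded on $\pi_1(Z)$.}

{\sl {\bf b)} If moreover $\sigma$ is admissible, then $|\tr\sigma(\gamma)|\leq1$ for all $\gamma\in\pi_1(X)$.}

{\sl {\bf c)} An admissible complex representation which is integral on every $Z_i$ is integral.}

Two standard facts translate the hypothesis and the conclusion of Theorem 1 into these terms. For completeness they are proved at the end.

{\bf Claim 1} {\sl Let $Z$ be a fibre of $f$, and let $\rho$ be Zariski dense and not factor through $f$. Then one may take for $N$ the image of the fundamental group of a general fibre, and $\rho$ is admissible on each irreducible summand of the $G$-module $\C^n$.}

{\bf Claim 2} (cf. [B] and the proof of [S, Theorem 5]) {\sl Let $\sigma$ be a semisimple complex representation of the fundamental group of a smooth projective variety.}

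{\sl {\bf a)} $\sigma$ is integral if and only if its traces are algebraic integers.}

{\sl {\bf b)} $\sigma$ comes from a $\Z$-VHS if and only if it is integral and all its Galois conjugates underlie complex VHS.}

{\sl Proof of Theorem 1}\quad Let $\sigma$ be a Galois conjugate of one of the summands in Claim 1. Then $\sigma$ is admissible. Each $\sigma|_{Z_i}$ is a summand of the same complexified $\Z$-VHS as $\rho|_{Z_i}$, so it is integral and fixed by $U(1)$.

For $t$ in a small arc $I$ around $1$, the representation $\sigma_t$ is admissible by (\ref{gram}), and $\sigma_t|_{Z_i}\cong\sigma|_{Z_i}$ is integral. By part c) of the Proposition, $\sigma_t$ is integral for every $t\in I$. In particular $\sigma$ is integral. For each $\gamma\in\pi_1(X)$, the continuous function $t\mapsto\tr\sigma_t(\gamma)$ maps $I$ into the countable set of algebraic integers, so it is constant. Hence $\sigma_t\cong\sigma$ for $t\in I$, and $\sigma$ underlies a complex VHS by Theorem A. Now Claim 2b) applies to $\rho$.\eop

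{\bf Remark 2} The phrase ``comes from a $\Z$-VHS'' is not defined in [JZ], and could also be read as ``is integral and underlies a complex VHS''. The same proof, without the Galois conjugates, gives the theorem in that sense.

{\sl Proof of the Proposition}\quad a) Since $\pi_1(X)$ is finitely generated, $\sigma$ is defined over a finite extension of $\Q_p$. The Zariski closure $H$ of its image is reductive. Boundedness can be tested on a subgroup of finite index. So we may replace $X$ by a finite \'etale covering, and $Z$ by a connected component of its preimage, and assume that $H$ is connected. Let $u$ be the map of Theorem B.

Let $\psi:\tilde Z_i\to\tilde X$ be any lift of $Z_i\to X$ to the universal coverings. The corresponding action of $\pi_1(Z_i)$ on ${\cal B}$ fixes a point $q$. By (\ref{sub}), $\dist^2(u\psi,q)$ descends to a plurisubharmonic function on the compact manifold $Z_i$. This function is constant, so (\ref{sub}) shows that $u\psi$ is constant.

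The images of these countably many lifts cover the preimage of $Z$ in $\tilde X$. Therefore $u$ maps a connected component of this preimage onto a countable connected metric space, that is, onto a point. The group $\pi_1(Z)$ preserves such a component, so it fixes a point of ${\cal B}$.

b) By a), the group $\sigma(N)$ is bounded. It spans the matrix algebra and is normalized by $g=\sigma(\gamma)$. So the powers of the linear map $x\mapsto gxg^{-1}$ are bounded. Its eigenvalues are the ratios $\lambda_j/\lambda_k$ of the eigenvalues of $g$, hence $|\lambda_j/\lambda_k|\leq1$ for all $j,k$. Since $\prod\lambda_j=1$, all $|\lambda_j|$ equal $1$.

c) A complex number $a$ is an algebraic integer if and only if $|\iota a|\leq1$ for all primes $p$ and all field isomorphisms $\iota:\C\to\Qp$. (A transcendental $a$ can be sent to any transcendental element.) Apply b) to every $\iota\sigma$, and then Claim 2a).\eop

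{\sl Proof of Theorem 2 a)}\quad Fix any $\rho:\pi_1(X)\to G$. There is an isomorphism $\iota:\C\to\Qp$ for which $\iota\rho$ is bounded. Indeed, by Noether normalization the matrix entries of $\rho$ are integral over a ring $\Z[1/k][x_1,\dots,x_s]$ with algebraically independent $x_j$. Take $p\nmid k$ and send the $x_j$ to algebraically independent elements of $\Z_p$.

Let $C$ be an irreducible component of $r^{-1}(r(\rho))$, and let $V$ be an irreducible summand of the $G$-module $\C^n$. For $\rho'\in C$, let $\rho'_V$ be the semisimplification of the action on $V$. The restrictions of $\rho'_V$ and $\rho_V$ to $Z_i$ are semisimple with the same character, so they are isomorphic. Thus $\iota\rho'_V$ is bounded on every $\pi_1(Z_i)$, and part a) of the Proposition gives
\begin{equation}\label{bd}
|\iota\tr\rho'_V(\gamma)|\leq1\qquad\mbox{for all }\gamma\in\pi_1(X).
\end{equation}
A nonconstant regular function on an irreducible variety omits only finitely many values. So all these traces are constant on $C$, and $C$ maps to a point of $M_B(X,GL_n)$. The map $M_B(X,G)\to M_B(X,GL_n)$ is finite [V], hence $C$ is a point.

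{\sl Proof of b)}\quad Let $C$ be a component through $\rho$. By Claim 1 and (\ref{gram}), the $\rho'_V$ are admissible for $\rho'$ in a nonempty Zariski open subset of $C$. There (\ref{bd}) holds by part b) of the Proposition, and we conclude as before.

{\sl Proof of c)}\quad On each $Z_i$, the summands in Claim 1 are semisimple and their eigenvalues are algebraic integers. Apply Claim 2a) and part c) of the Proposition.\eop

It remains to verify the two standard facts.

{\sl Proof of Claim 1}\quad Let $f$ be smooth over the dense Zariski open set $Y_0$. Then $N$ is the image of the kernel of $\pi_1(f^{-1}Y_0)\to\pi_1(Y_0)$ under the surjection $\pi_1(f^{-1}Y_0)\to\pi_1(X)$, so it is normal. Some neighbourhood of $Z$ deformation retracts onto $Z$, and by properness it contains a fibre over $Y_0$. So $N$ lies in the image of $\pi_1(Z)$.

As $G$ is almost simple, $\rho(N)$ is Zariski dense or finite. In the first case we are done, because $G$ has no nontrivial characters. We show that in the second case $\rho$ factors through $f$.

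By Selberg's lemma and resolution of singularities, we can choose $e:X'\to X$ and $f':X'\to Y'$ as in the definition, with $X'$ and $Y'$ smooth, so that $e^*\rho$ has torsion free image $\Gamma$. Then $e^*\rho$ is trivial on the general fibre of $f'$. Over a dense Zariski open set $U\subset Y'$ it therefore descends to $\tau:\pi_1(U)\to\Gamma$. The kernel of $\pi_1(U)\to\pi_1(Y')$ is normally generated by small loops $\mu$ around the divisors $T\subset Y'\setminus U$. Take a small disc in $X'$ which is transversal, at a general point, to a component of $f'^{-1}(T)$ dominating $T$. Its boundary is trivial in $\pi_1(X')$ and maps to a conjugate of $\mu^k$ with $k\geq1$. So $\tau(\mu)^k=1$, and thus $\tau(\mu)=1$. Hence $\tau$ descends to $\pi_1(Y')$, and $e^*\rho=f'^*\tau$.\eop

{\sl Proof of Claim 2}\quad a) One direction is clear. For the other, we may assume that $\sigma$ is irreducible: if all traces are algebraic integers, then so are all eigenvalues, since the series $\sum_k\tr\sigma(\gamma^k)z^k=\sum_j(1-\lambda_jz)^{-1}$ converges on the open unit disc under every $\iota:\C\to\Qp$. Choose a basis $\sigma(\gamma_j)$ of $M_d(\C)$, with dual basis $e_j$ for the trace form. Then
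$$\sigma(\gamma)=\sum_j\tr\sigma(\gamma\gamma_j)\,e_j .$$
So the $\overline\Q$-span of the image is a $\overline\Q$-form of the algebra $M_d(\C)$, and is thus conjugate to $M_d(\overline\Q)$. By finite generation we may assume that $\sigma$ has entries in a number field $K$. The formula bounds their denominators, so the translates of ${\cal O}_K^d$ span an invariant lattice. This lattice becomes free after a finite extension of $K$.

b) If $\sigma$ is a summand of $W_\C$ for a $\Z$-VHS $W$, then so are its Galois conjugates. They underlie complex VHS by the note after Theorem A, and they are integral by a).

Conversely, let $\sigma$ act on $W={\cal O}_K^d$, regarded as a $\Z$-local system. Then $W_\C$ is a sum of Galois conjugates of $\sigma$, including $\sigma$ itself, so it underlies a complex VHS. Its sum with the complex conjugate VHS is a real VHS of weight $0$ on $(W\oplus W)_\R$, polarized by a flat symmetric form $Q$. Flat symmetric forms are the solutions of linear equations over $\Q$, so there is a rational one $Q'=Q(s\,\cdot,\cdot)$ with $s$ close to $1$. The binomial series gives a flat $Q$-selfadjoint square root $a$ of $s$, and $Q'=Q(a\,\cdot,a\,\cdot)$. Pulling back the Hodge decomposition by $a$ makes $W\oplus W$ a $\Z$-VHS, polarized by a multiple of $Q'$.\eop

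{\bf Remark 3} Here is the example announced in Remark 1. Let $\Sigma$ be a very general curve of genus $2$ and $A$ an elliptic curve. Let $S$ be the quotient of $\Sigma\times A$ by the involution which is hyperelliptic on $\Sigma$ and a translation of order $2$ on $A$. The Fuchsian uniformization of the orbifold $\Sigma/\pm$ gives a Zariski dense $\rho:\pi_1(S)\to PSL_2(\C)$. It is trivial on the general fibre of $S\to\PP^1$, and it is not integral because $\Sigma$ is very general.

Let $P\to\PP^1$ be the ruling of the blowing up of $\PP^2$ at a point $o$. Put $X=S\times_{\PP^1}P$, and let $f:X\to\PP^2$ be the natural map. Then $\pi_1(X)=\pi_1(S)$, and $\rho$ is trivial on a general fibre $Z$ of $f$, but does not come from a $\Z$-VHS. On the other hand, $\rho$ is infinite on $f^{-1}(o)\cong S$, and so on any smooth projective variety mapping onto it. Hence no $e^*\rho$ descends to the unmodified base of the Stein factorization.

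\section{References}

\noindent[B]\quad Bass, H.: Groups of integral representation type. {\sl Pacific J. Math. 86 (1980), 15--51.}

\noindent[C]\quad Corlette, K.: Flat $G$-bundles with canonical metrics. {\sl J. Diff. Geom. 28 (1988), 361--382.}

\noindent[DM]\quad Deng, Y. and Mese, C.: Existence and unicity of pluriharmonic maps to Euclidean buildings and applications. {\sl arXiv:2410.07871.}

\noindent[E]\quad Eyssidieux, P.: Sur la convexit\'e holomorphe des rev\^etements lin\'eaires r\'eductifs d'une vari\'et\'e projective alg\'ebrique complexe. {\sl Invent. Math. 156 (2004), 503--564.}

\noindent[EK]\quad Esnault, H. and Kerz, M.: A non-abelian version of Deligne's Fixed Part Theorem. {\sl arXiv:2408.13910.}

\noindent[G]\quad Griffiths, P.: Periods of integrals on algebraic manifolds III. {\sl Publ. Math. IHES 38 (1970), 125--180.}

\noindent[GS]\quad Gromov, M. and Schoen, R.: Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one. {\sl Publ. Math. IHES 76 (1992), 165--246.}

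\noindent[JZ]\quad Jost, J. and Zuo, K.: Representations of fundamental groups of algebraic manifolds and their restrictions to fibers of a fibration. {\sl Math. Res. Lett. 8 (2001), 569--575.}

\noindent[KP]\quad Katzarkov, L. and Pantev, T.: Nonabelian $(p,p)$ classes. {\sl Motives, polylogarithms and Hodge theory, Part II (Irvine, 1998), 625--715.}

\noindent[LL]\quad Landesman, A. and Litt, D.: Canonical representations of surface groups. {\sl Ann. of Math. 199 (2024), 823--897.}

\noindent[LR]\quad Lasell, B. and Ramachandran, M.: Observations on harmonic maps and singular varieties. {\sl Ann. Sci. \'Ecole Norm. Sup. 29 (1996), 135--148.}

\noindent[S]\quad Simpson, C.: Higgs bundles and local systems. {\sl Publ. Math. IHES 75 (1992), 5--95.}

\noindent[V]\quad Vinberg, E.B.: On invariants of a set of matrices. {\sl J. Lie Theory 6 (1996), 249--269.}

\end{document}
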